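\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ut}{\underline{t}}
\newcommand{\MM}{\underline{M}}
\newcommand{\val}{\operatorname{val}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{On symmetric sets of plane valuations with the same Poincar\'e series
\footnote{Math. Subject Class. 14B05, 13A18, 32S55. Keywords: Poincar\'e series,
Alexander polynomial, plane valuations, finite group actions, splice diagrams.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite set of curve and divisorial valuations on $\OO_{\C^2,0}$ be divided into
the orbits of a group of symmetries of its resolution graph. Let $\zeta(t_1,\ldots,t_r)$
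be its Poincar\'e series with $t_i^{w_i}$ substituted for the variables of the $i$th
orbit. We give a necessary and sufficient condition for two such sets, with curves in the
same orbits, to have the same series $\zeta$. The groups and the multiplicities $w_i$ are
arbitrary. For curves with given multiplicities there are no coincidences. In particular,
the Alexander polynomial with one variable for each orbit determines an algebraic link,
although neither the group nor the lengths of the orbits are known. An example with the
group of order two shows that the order of the group cannot replace the multiplicities.
This corrects a theorem of Campillo, Delgado and Gusein-Zade.
\end{abstract}

\section{Introduction}\label{sec1}

The Poincar\'e series of a finite set $V$ of curve and divisorial valuations on
$\OO_{\C^2,0}$ has one variable $t_v$ for each $v\in V$. It is given by the A'Campo type
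formula \cite{Duke,DG,CDGH}
\begin{equation}\label{acampo}
P(\{t_v\})=\prod_{\sigma}\Bigl(1-\prod_{v\in V}t_v^{\,v(\varphi_\sigma)}\Bigr)^{\val(\sigma)-2}.
\end{equation}
Here $\sigma$ runs over the exceptional components of a resolution of $V$, and
$\varphi_\sigma=0$ is a generic curvette at $\sigma$. The valence $\val(\sigma)$ is taken
in the dual graph, in which the curves of $V$ appear as arrows.

If $V$ consists of at least two curves, $P$ is the Alexander polynomial of their link,
and it determines the topological type \cite{Yamamoto}. The series also determines the
type of a set of divisorial valuations \cite{FAOM}. This was extended in \cite{CDGH} to
sets of arbitrary valuations other than (possibly formal) curve valuations of rank one.
An example in \cite{FAOM} shows that the statement fails when curves and divisors are
mixed. For an equivariant series with coefficients in a modified Burnside ring see
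\cite{DM}.

Suppose that a finite group $G$ acts on the resolution graph preserving the ages of the
vertices. Let $V_1,\ldots,V_r$ be its orbits in $V$, and let $n_i=|V_i|$. Choose positive
integers $w_1,\ldots,w_r$, the \emph{multiplicities}, and put
$$
\zeta(t_1,\ldots,t_r)=P(\{t_v\})\big|_{\,t_v=t_i^{w_i}\ \text{for}\ v\in V_i}.
$$
For a reduced curve the natural choice is $w_i=1$. Campillo, Delgado and Gusein-Zade
\cite{CDG} studied the choice $w_i=|G|/n_i$, with $|G|$ known. Their Theorem~1 says that
$\zeta$ determines the type of a set of divisorial valuations, provided the set is not
\emph{folded}. By folded we mean that the first exceptional component has exactly two
edges and that $G$ interchanges them. Their Theorem~2 asserts that $\zeta$ determines the
type of any set of curves. (We use the numbering of the arXiv version.) They also gave
examples of different folded sets with equal series.

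Here we find all the coincidences. Curves and divisors may be mixed, the sets may be
folded, and the groups and multiplicities are arbitrary. We only assume that it is known
which variables belong to curves. To a set of valuations we attach a \emph{diagram}, a
normalized quotient of its splice diagram. Theorem~\ref{th1} says that two sets have the
same series if and only if their diagrams differ by an explicit rescaling, with one
parameter for each orbit of curves. (Sets whose resolution graph is a chain are described
separately, by a closed formula.)

We then assume that the multiplicities of the curves are known, and show that $\zeta$
determines the lengths of their orbits. This leads to the exact list of what $\zeta$ fails
to determine (Theorem~\ref{th2}): the positions of divisors lying on certain terminal
edges, and one rational number if there are fewer than two orbits of curves. For sets of
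curves nothing is lost (Theorem~\ref{th3}). Thus Yamamoto's theorem remains true when the
variables are identified along the orbits of an unknown symmetry group.

Theorem~2 of \cite{CDG} is not correct as stated. In Section~\ref{sec5} we give two curves
with different Milnor numbers which are invariant under the same reflection and have the
same series in the sense of \cite{CDG}. We also describe exactly what this series
determines. The statement of \cite{CDG} does hold for $r=1$, and for every $r$ if the
orders of the isotropy groups of the branches are given.

The monotonicity of the ratios of exponents along the resolution graph is the main tool of
\cite{FAOM,CDG}. We use it in a metric form, as in \cite{GGP1,GR}. The weights of our
diagram and their product formula are modelled on those of Eisenbud and Neumann
\cite{EN}. For the trivial group, the passage from the valuative tree to these weights is
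described in \cite{Wall,GGP2}.

\section{The diagram of a set of valuations}\label{sec2}

We use the valuative tree of Favre and Jonsson. Its root $o$ is the divisor of the first
blow-up, and $p\wedge q$ is the greatest lower bound of the points $p$ and $q$. The tree
carries two functions, the skewness $\alpha$ and the multiplicity function $m$. For a curve
or divisorial valuation $v$, let $b(v)$ be the multiplicity at the origin of the curve or
of a curvette, and let $N(v)=b(v)/m(v)$. Values $v(f)$ are normalized to generate $\Z$. We
need the following standard facts; see \cite[Chapters 3 and 6]{FJ} and \cite{GGP2}.

\begin{itemize}
\item[(V1)] The function $\alpha$ is an increasing bijection from $[o,v]$ onto
$[1,\alpha(v)]$, and $\alpha(v)=\infty$ for a curve. For a divisorial $\sigma$ one has
$v(\varphi_\sigma)=b(\sigma)b(v)\alpha(\sigma\wedge v)$.

\item[(V2)] On $[o,v]$ the function $m$ is a non-decreasing left-continuous step function,
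and $m(o)=1$. Its jumps and the branch points of the tree are divisorial. For a curve
$N=1$. For a divisorial $\sigma$, $N(\sigma)$ is the denominator of the rational number
$m(\sigma)^2\alpha(\sigma)$. If $N(\sigma)>1$, there is exactly one upward direction at
$\sigma$, called \emph{special}, in which $m$ keeps the value $m(\sigma)$ near $\sigma$.
In every other upward direction, called \emph{ordinary}, $m$ equals $b(\sigma)$ near
$\sigma$. If $N(\sigma)=1$, all the upward directions are ordinary.

\item[(V3)] Let $T=\bigcup_{v\in V}[o,v]$. The triple $(T,\alpha,m)$ with the points of
$V$ marked carries the same information as the minimal resolution graph of $V$ with its
ages and marks. This is the \emph{topological type} of $V$. (We always blow up the
origin.) The graph, with its arrows drawn as segments ending at the curve valuations, is a
subtree $\Gamma\supset T$. It is obtained from $T$ by adding a \emph{dead branch} at each
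point whose special direction does not lie in $T$. A dead branch goes in the special
direction, has constant $m$, and stops at the first point with $N=1$.
\end{itemize}

A \emph{symmetric set} is a finite set $V=V_1\sqcup\ldots\sqcup V_r$ of curve and
divisorial valuations, with multiplicities $w_i$, such that the $V_i$ are the orbits of a
finite group $G$ acting on $(T,\alpha,m)$. The action extends to $\Gamma$. Let $J$ be the
set of those $i$ for which $V_i$ consists of curves. Two symmetric sets $V$ and $V'$ are
\emph{equivalent} if $w_i=w_i'$ for all $i$ and some isomorphism of the triples
$(T,\alpha,m)$ maps each $V_i$ onto $V_i'$. \emph{Whenever two sets are compared, they are
assumed to have the same $r$ and the same $J$.} Primes refer to $V'$.

Let $Q=\Gamma/G$. This is a rooted tree, and $\alpha$, $m$, $b$, $N$ and the valence
$\val$ in $\Gamma$ descend to it. Let $v_i\in Q$ be the image of $V_i$, and let $n(p)$ be
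the number of points of $\Gamma$ over $p\in Q$. The function $n$ is non-decreasing,
$n(o)=1$ and $n(v_i)=n_i$. Put
$$
h_i=w_in_i,\qquad R(p)=1+\int_o^p\frac{d\alpha}{n},\qquad
g(\sigma,\tau)=b(\sigma)\,b(\tau)\,R(\sigma\wedge\tau).
$$
Let $d$ be the path metric on $Q$ with $d(p,q)=\log R(q)-\log R(p)$ for $p\le q$. The
curves are at infinite distance. For a divisorial point $\sigma$ put
$M_{\sigma i}=w_i\sum_{v\in V_i}v(\varphi_\sigma)$ and
$\MM_\sigma=(M_{\sigma1},\ldots,M_{\sigma r})$.

\begin{lemma}\label{lem1}
One has $M_{\sigma i}=h_i\,g(\sigma,v_i)$. If $\sigma,\tau\in Q$ are divisorial and $p$ is
the projection of $v_i$ to the segment $[\sigma,\tau]$, then
\begin{equation}\label{ratio}
\frac{M_{\sigma i}}{M_{\tau i}}=\frac{g(\sigma,\sigma)}{g(\sigma,\tau)}\,
\exp\bigl(-d(\sigma,p)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Lift $[o,\sigma]$ to $\Gamma$. The number of elements of $V_i$ greater than or equal to
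the lift of a point $q$ is $n_i/n(q)$ if $q\le v_i$, and zero otherwise. Integrating with
respect to $\alpha$ and using (V1), we get the first formula.

For a point $q$ at finite distance one has
$R(\sigma\wedge q)^2=R(\sigma)R(q)\exp(-d(\sigma,q))$. If $q$ projects to $p$, then
$d(\tau,q)-d(\sigma,q)=d(\sigma,\tau)-2d(\sigma,p)$. Therefore
$R(\sigma\wedge q)/R(\tau\wedge q)$ is $\exp(-d(\sigma,p))$ times its value at $q=\sigma$.
Take $q=v_i$, or $q$ close to $v_i$ if $i\in J$.
\end{proof}

A divisorial point of $Q$ is a \emph{node} if $\val\ge3$ and a \emph{leaf} if $\val=1$.
The points $v_j$, $j\in J$, are the \emph{arrows}.

We call $V$ a \emph{chain} if there are no nodes. In suitable coordinates $x,y$, a chain
consists of monomial valuations and coordinate axes, and (\ref{acampo}) becomes
\begin{equation}\label{chain}
\zeta=\prod_z\bigl(1-\ut^{\MM_z}\bigr)^{-1},\qquad M_{zi}=w_i\sum_{v\in V_i}v(z).
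\end{equation}
The product is over those $z\in\{x,y\}$ for which the axis $z=0$ is not in $V$. So two
chains have the same series exactly when they have the same list of at most two vectors
$\MM_z$. \emph{Until Theorem~\ref{th3} we consider only sets which are not chains.} If $W$
is the set of nodes and leaves, then
\begin{equation}\label{zeta}
\zeta=\prod_{\sigma\in W}\bigl(1-\ut^{\MM_\sigma}\bigr)^{s(\sigma)},\qquad
s(\sigma)=n(\sigma)\bigl(\val(\sigma)-2\bigr).
\end{equation}

\medskip\noindent{\bf Edges and weights.}
The nodes cut $Q$ into closed segments, which we call \emph{edges}. An edge joins a node to
a node, a leaf or an arrow, with one possible exception. If $\val(o)=2$ and $G$
interchanges the two directions at $o$, then $V$ is \emph{folded}. In this case $o$ is an
end of $Q$ but not a leaf, and the edge ending at $o$ is the \emph{fold edge}.

By (V2) and (V3), $m$ and $n$ have constant values $m_e$ and $n_e$ inside an edge $e$. On
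the fold edge $n_e=2$. An edge is \emph{lower} at its node $\sigma$ if it leaves $\sigma$
towards $o$. Otherwise it is \emph{upper} at $\sigma$, and then it is special or ordinary.
One has $n_e=n(\sigma)$ for lower and special edges, and $n_e\ge n(\sigma)$ for ordinary
ones. An edge which is upper at none of its nodes contains $o$; unless it is the fold edge,
it has $m_e=n_e=1$. A point lies \emph{beyond} $(\sigma,e)$ if it belongs to the component
of $Q\setminus\{\sigma\}$ which meets $e$. Every node has an ordinary edge, and by (V3)
some $v_i$ lies beyond each ordinary edge.

The \emph{weight} of an edge $e$ at a node $\sigma$ is
$$
a(\sigma,e)=\begin{cases}
1&\text{if $e$ is ordinary,}\\
N(\sigma)&\text{if $e$ is special,}\\
N(\sigma)\,m(\sigma)^2R(\sigma)&\text{if $e$ is lower.}
\end{cases}
$$
Let $B(\sigma,e)$ be the product of the other weights at $\sigma$. For a leaf or an arrow
$\tau$ put $B(\tau,e)=1$. Since $R>1$ outside $o$, \emph{an edge $e$ is lower at $\sigma$
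if and only if $a(\sigma,e)>B(\sigma,e)$.} For an edge $e=[\sigma,\tau]$ other than the
fold edge,
\begin{equation}\label{product}
g(\sigma,\sigma)=a(\sigma,e)B(\sigma,e),\qquad g(\sigma,\tau)=B(\sigma,e)B(\tau,e).
\end{equation}
The first equality is immediate. For the second one, if $e$ is upper at $\sigma$, then
$B(\sigma,e)=b(\sigma)R(\sigma)m_e$ and $B(\tau,e)=N(\tau)=b(\tau)/m_e$. The case when $e$
is upper at $\tau$ is symmetric. In the remaining case both sides equal $N(\sigma)N(\tau)$.

Let $\omega>1$ be the weight of the fold edge if $V$ is folded, and let $\omega=1$
otherwise. The \emph{reduced weights} $\bar a(\sigma,e)$ are obtained by dividing all the
lower weights by $\omega$ and keeping the upper ones. Let $\bar B(\sigma,e)$ be the
corresponding products. The reduced weight of the fold edge is $1$. In a folded set every
other edge is upper at one of its ends and every node has a lower edge. Hence, for any $V$,
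\begin{equation}\label{reduced}
\frac{g(\sigma,\sigma)}{g(\sigma,\tau)}=\frac{a(\sigma,e)}{B(\tau,e)}
=\frac{\bar a(\sigma,e)}{\bar B(\tau,e)}\,.
\end{equation}

\medskip\noindent{\bf The diagram.}
Let $D$ be the tree formed by all the edges except the fold edge. Its vertices are the
nodes, the leaves and the arrows. Let $K\subset D$ be the subtree spanned by $W$. An edge
$e$ of $D$ is \emph{occupied} at its node $\sigma$ if some $v_i$ lies beyond $(\sigma,e)$.
If only one edge is occupied at $\sigma$, it is called the \emph{main edge} of $\sigma$. A
main edge is ordinary, so its weight is $1$.

Let $p_i$ be the projection of $v_i$ to $K$. The \emph{seat} $Z_i$ is defined as follows.
If $p_i$ is not a node, $Z_i$ is the edge containing $p_i$. If $p_i$ is a node with a main
edge lying in $K$, then $Z_i$ is this edge. Otherwise $Z_i=\{p_i\}$.

The \emph{diagram} of $V$ is the abstract unrooted tree $D$ together with:
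\begin{itemize}
\item the numbering of the arrows by $J$ and the function $s$ on $W$;
\item the main edges of the nodes and the reduced weights;
\item for each $i$, the seat $Z_i$ and the numbers $M_{\sigma i}$ at its one or two
vertices $\sigma$.
\end{itemize}

\section{Sets of valuations with the same function zeta}\label{sec3}

Let $\lambda_j$, $j\in J$, be positive rational numbers. The \emph{stretching} of a diagram
by $(\lambda_j)$ multiplies each reduced weight $\bar a(\sigma,e)$ by the product of the
$\lambda_j$ over the arrows beyond $(\sigma,e)$, unless $e$ is the main edge of $\sigma$.
Nothing else is changed. If the edge of an arrow is a main edge, then $|J|=1$ and
stretching has no effect. In this case we agree that $\lambda_j=1$.

\begin{theorem}\label{th1}
Two symmetric sets $V$ and $V'$ which are not chains have the same series $\zeta$ if and
only if the diagram of $V'$ is isomorphic to a stretching of the diagram of $V$. In
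particular, two such sets of divisorial valuations have the same series if and only if
their diagrams are isomorphic.
\end{theorem}

\begin{proof}
In the first three steps we recover from $\zeta$ the whole diagram except the weights.

\smallskip\noindent
1) \emph{There is no cancellation in (\ref{zeta}).}
Let $H$ be the subtree of $Q$ spanned by $v_1,\ldots,v_r$, let $\rho$ be its least point,
and let $\pi:Q\to H$ be the projection. The tree $Q$ is the union of $H$, of $[o,\rho]$ and
of the dead branches. Let $\sigma,\tau\in W$. The projections of the points $v_i$ to
$[\sigma,\tau]$ coincide if $\pi\sigma=\pi\tau$, and span the segment
$[\pi\sigma,\pi\tau]$ otherwise. By (\ref{ratio}),
\begin{equation}\label{distance}
d(\pi\sigma,\pi\tau)=\log\max_i\frac{M_{\sigma i}}{M_{\tau i}}
-\log\min_i\frac{M_{\sigma i}}{M_{\tau i}}\,.
\end{equation}
Call the non-empty sets $W\cap\pi^{-1}(p)$ \emph{classes}. Thus $\MM_\sigma$ and $\MM_\tau$
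are proportional exactly when $\sigma$ and $\tau$ are in one class.

If $\delta$ is the end of a dead branch starting at $p$, then $\MM_\delta=\MM_p/N(p)$ with
$N(p)>1$. A class over a point $p\ne\rho$ consists of $p$, or of such a $\delta$, or of
both.

Consider the class over $\rho$. For a divisorial $p\le\rho$ one has
$\MM_p=b(p)R(p)\MM_o$, and $\MM_\delta=m(p)R(p)\MM_o$ for the end of a dead branch at $p$.
Suppose that $p<\rho$ belongs to $W$ or carries a dead branch. Then $p$ is the root or a
node, so the direction from $p$ to $\rho$ is ordinary. Consequently $b(p)R(p)<m(q)R(q)$ for
$p<q\le\rho$. List the elements of the class as they are met on the way from $o$ to $\rho$,
counting the end of a dead branch just before its starting point. We have shown that the
vectors $\MM$ strictly increase along this list.

So the vectors $\MM_\sigma$, $\sigma\in W$, are pairwise different. A decomposition of a
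series into powers of binomials $1-\ut^{\MM}$ is unique. Therefore $\zeta$ determines the
set $W$ with the functions $\MM$ and $s$. The nodes are the elements with $s>0$.

\smallskip\noindent
2) \emph{The tree $K$.}
Order each class by the size of $\MM$ and call its largest element the \emph{top}. By the
description above, an element other than the top is joined to the next node of its class,
or to the top if there is no such node. These are all the edges inside a class. The top is
the element nearest to $H$, and every other edge of $K$ joins two tops. Two tops $\sigma$
and $\tau$ are joined if and only if no third class lies over a point of
$[\pi\sigma,\pi\tau]$. This is decided by the distances (\ref{distance}).

\smallskip\noindent
3) \emph{The arrows, the main edges and the seats.}
Suppose first that $K\cap H\ne\emptyset$. Then $p_i\in K\cap H=\pi(K)$ for all $i$. Let
$[\sigma,\tau]$ be an edge between two classes. By (\ref{ratio}), the projection of $v_i$
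to it is $\pi\sigma$ if the index $i$ gives the maximum in (\ref{distance}). It is
$\pi\tau$ if $i$ gives the minimum, and it lies strictly between these points otherwise.
Doing this for all such edges, we find either an edge with $p_i$ in its interior or a top
$\sigma_i$ with $\pi\sigma_i=p_i$. In the first case we have found the seat. In the second
case either $p_i=\sigma_i$, or $\sigma_i\notin H$ and $p_i$ is inside the edge going from
$\sigma_i$ towards $H$. That edge is then the only edge of the leaf $\sigma_i$ or the main
edge of the node $\sigma_i$. So the seat is the same as if $p_i$ were equal to $\sigma_i$.

Suppose now that $K\cap H=\emptyset$. Since there is a valuation above every node, $H$ does
not lie on the fold edge. So it lies on the edge of an arrow. There is only one class, and
all the points $p_i$ are equal to its top. Hence the same rule applies, with this top as
$\sigma_i$.

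For $j\in J$ the point $p_j$ is a node, so $p_j=\sigma_j$. This attaches the arrows and
gives $D$. The edges of the arrows are occupied. An edge of $K$ going from a node $\sigma$
to $\tau$ is unoccupied at $\sigma$ exactly when $\tau$ is a smaller element of the class
of $\sigma$. This gives the main edges, and with them the seats.

\smallskip\noindent
4) \emph{The weights.}
Let $e=[\sigma,\tau]$ be an edge of $K$ which is not the main edge of the node $\sigma$.
Then another edge is occupied at $\sigma$, so some $v_i$ projects to the end $\sigma$ of
$e$. By (\ref{ratio}) and (\ref{reduced}),
\begin{equation}\label{recursion}
\frac{a(\sigma,e)}{B(\tau,e)}=\frac{\bar a(\sigma,e)}{\bar B(\tau,e)}
=\max_i\frac{M_{\sigma i}}{M_{\tau i}}\,.
\end{equation}
If $\tau$ is a node, then $e$ is occupied at $\tau$. So no factor of $\bar B(\tau,e)$
belongs to a main edge of $\tau$. It follows that every stretching preserves the ratio
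(\ref{recursion}). It also follows, by induction on the number of vertices beyond
$(\sigma,e)$, that these ratios and the reduced weights on the edges of the arrows
determine all the reduced weights.

Let $\zeta=\zeta'$. Identify $D$ with $D'$ by steps 1)--3). Let $\lambda_j$ be the quotient
$\bar a'/\bar a$ on the edge of the $j$th arrow. After stretching by $(\lambda_j)$, the
diagram of $V$ has the same ratios (\ref{recursion}) and the same weights at the arrows as
the diagram of $V'$. So the two coincide.

\smallskip\noindent
5) \emph{The converse.}
Suppose that the diagrams differ by a stretching. We prove that $M_{\tau i}=M'_{\tau i}$
for $\tau\in W$ by induction on the number of edges between $\tau$ and $Z_i$. On $Z_i$ this
is given. For $\tau\notin Z_i$ let $e=[\tau,\sigma]$ be the first edge on the way to $Z_i$.
Then $\sigma$ is a node, and for both sets $v_i$ projects to the end $\sigma$ of $e$. Hence
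$M_{\tau i}=M_{\sigma i}\bar B(\tau,e)/\bar a(\sigma,e)$, and likewise for $V'$. If $e$
were the main edge of $\sigma$, we would have $p_i=\sigma$ and $Z_i=e$, contrary to the
choice of $\tau$. So the stretching preserves $\bar B(\tau,e)/\bar a(\sigma,e)$, which
completes the induction. Now (\ref{zeta}) gives $\zeta=\zeta'$.
\end{proof}

By step 1) and (\ref{chain}), a chain never has the same series as a set which is not a
chain. Thus Theorem~\ref{th1} and (\ref{chain}) cover all cases.

Let $e$ be the edge of the $j$th arrow and let $\sigma$ be its node. By Lemma~\ref{lem1}
and (\ref{product}),
\begin{equation}\label{arrow}
M_{\sigma j}=h_jB(\sigma,e)=\omega h_j\bar B(\sigma,e).
\end{equation}
No other edge is main at $\sigma$. So, if $\zeta=\zeta'$, the stretching in
Theorem~\ref{th1} satisfies
\begin{equation}\label{scale}
\omega h_j=\omega'h'_j\prod_{l\in J,\ l\ne j}\lambda_l\qquad(j\in J).
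\end{equation}

\section{Topology of curve and divisorial valuations}\label{sec4}

In this section $V$ and $V'$ have the same series, and $D$ is identified with $D'$. The
identification need not respect the roots: an edge may be upper for $V$ and lower for $V'$.
The following count controls this. For an edge $e$ of $D$ at a node $\sigma$ put
$$
\Phi(\sigma,e)=\sum_j n_j-\sum_\tau s(\tau),
$$
where the sums are over the arrows and over the vertices $\tau\in W$ beyond $(\sigma,e)$.

The sum of $2-\val$ over all the vertices of $\Gamma$, the curves included, is $2$. Over a
component of the complement of a point it is $1$. The part of $\Gamma$ beyond an upper edge
$e$ consists of $n_e$ such components. The points lying over $\sigma$, together with all
the points above them, contribute $n(\sigma)$. Therefore
\begin{gather}
\sum_{j\in J}n_j=2+\sum_{\tau\in W}s(\tau),\label{total}\\
\Phi(\sigma,e)=\begin{cases}n_e&\text{if $e$ is upper at $\sigma$,}\\
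2-n(\sigma)&\text{if $e$ is lower at $\sigma$.}\end{cases}\label{flow}
\end{gather}
The difference $\Psi=\Phi'-\Phi$ is the sum of $n_j'-n_j$ over the arrows beyond
$(\sigma,e)$. By (\ref{total}), $\sum_e\Psi(\sigma,e)=0$ at every node, and
$\Psi(\sigma,e)=-\Psi(\tau,e)$ for an edge $e$ joining the nodes $\sigma$ and $\tau$.

\begin{proposition}\label{prop1}
If $\zeta=\zeta'$ and $w_j=w'_j$ for all $j\in J$, then $n_j=n'_j$ for all $j\in J$.
\end{proposition}

\begin{proof}
Put $\mu=(\omega'/\omega)\prod_{j\in J}\lambda_j$. Exchanging $V$ and $V'$ if necessary,
assume that $\mu\le1$. The number $g(\sigma,\sigma)$ is $\omega$ times the product of the
reduced weights at $\sigma$. So at a node without a main edge
$g'(\sigma,\sigma)=\mu\,g(\sigma,\sigma)\le g(\sigma,\sigma)$.

The order and the kinds of edges refer to $V$ unless $V'$ is mentioned. Call an upper edge
$f$ at a node $\tau$ \emph{deficient} if $\Psi(\tau,f)<0$. In that case there are arrows
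beyond at least two edges at $\tau$, so $\tau$ has no main edge.

\smallskip\noindent
\emph{Claim. Let a node $\tau$ have a deficient edge, and let $B'(\tau,f)>B(\tau,f)$ for
all its deficient edges $f$. Then $\tau$ has a lower edge $e$, this edge is deficient at a
node $\sigma<\tau$, and $B'(\sigma,e)>B(\sigma,e)$.}

\smallskip
For a deficient $f$, the inequality $g'(\tau,\tau)\le g(\tau,\tau)$ gives
$1\le a'(\tau,f)<a(\tau,f)$. So $f$ is special. In particular it is the only deficient edge
at $\tau$, $n_f=n(\tau)$, and $\tau\ne o$ has a lower edge $e$. We have
\begin{equation}\label{ineq}
B'(\tau,f)>B(\tau,f)=a(\tau,e)>a(\tau,f)>a'(\tau,f).
\end{equation}
Hence $f$ is upper for $V'$ as well, and (\ref{flow}) gives $n'(\tau)\le n'_f<n(\tau)$.

Any other upper edge $f_1$ at $\tau$ has $\Psi(\tau,f_1)\ge0$, and so
$\Phi'(\tau,f_1)\ge n(\tau)>n'(\tau)$. On the lower and special edges of $V'$ one has
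$\Phi'\le n'(\tau)$. Therefore $f_1$ is ordinary for $V'$, and $a'(\tau,f_1)=1$.

Suppose that $V'$ has a fold edge at $\tau$. Then $n(\tau)>n'(\tau)=2$, so $e$ is not the
fold edge of $V$. Thus $e$ lies in $D$, it is upper for $V'$, and
$\Psi(\tau,e)+\Psi(\tau,f)=n'_e+n'_f-2>0$. This is impossible, since the other values of
$\Psi$ at $\tau$ are non-negative and the total is zero.

Consequently only $e$ can contribute to the product $B'(\tau,f)>1$. So $e$ lies in $D$, and
$a'(\tau,e)=B'(\tau,f)>a(\tau,e)$ by (\ref{ineq}). Since $n_e=n(\tau)\ge2$ and $e$ is not
the fold edge, $e$ is upper at a node $\sigma<\tau$. Whatever the kind of $e$ for $V'$, we
have $\Phi'(\tau,e)\ge2-n'(\tau)>2-n(\tau)=\Phi(\tau,e)$. Thus $\Psi(\sigma,e)<0$. Finally,
by (\ref{recursion}) the ratio $a(\tau,e)/B(\sigma,e)$ is the same for both sets, whence
$B'(\sigma,e)>B(\sigma,e)$. This proves the claim.

\smallskip
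We now show, by descending induction on the node, that $B'>B$ on every deficient edge. If
the edge ends at an arrow $v_j$, then $n'_j<n_j$, and the inequality follows from
(\ref{arrow}) and $w_j=w'_j$. Otherwise it ends at a node $\tau$. The values of $\Psi$ on
the upper edges at $\tau$ have a negative sum, so $\tau$ has a deficient edge and the claim
applies.

By the claim again, below each node with a deficient edge there is another such node. Hence
there are no deficient edges. Thus $n'_j\ge n_j$ for the arrows on upper edges. An arrow on
a lower edge has $n_j=1$, so the inequality holds for all $j\in J$. By (\ref{total}) all
these inequalities are equalities.
\end{proof}

\begin{proposition}\label{prop2}
Let $\zeta=\zeta'$ and $|J|\ge2$. If $h'_j/h_j$ does not depend on $j\in J$, then all
$\lambda_j$ are equal to $1$.
\end{proposition}

\begin{proof}
By (\ref{scale}) the $\lambda_j$ have a common value $\lambda$. Suppose that
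$\lambda\ne1$; by symmetry we may take $\lambda>1$. Let $L\subset D$ be the subtree spanned
by the arrows. Its nodes have no main edges. So for an edge $e$ of $L$ at a node $\sigma$,
$$
a'(\sigma,e)\ge\bar a'(\sigma,e)\ge\lambda\,\bar a(\sigma,e).
$$
Recall that only the lower and the special edge at a node can have weight greater than $1$.

Suppose that $V$ is folded. The least point $\sigma$ of $L$ for $V$ is then a node. At
least two edges of $L$ meet at $\sigma$, and all of them are upper for $V$. Each has
$\Phi\ge2$ and $\bar a\ge1$, hence $a'>1$. So there are exactly two, and for $V'$ they are
the lower and the special edge. By (\ref{flow}) the sum of $\Phi'$ over them is $2$, while
the sum of $\Phi$ is at least $4$. But all the arrows lie beyond these two edges, so the
sum of $\Psi$ is zero. This is a contradiction.

Suppose that $V$ is not folded. Then $\bar a=a\ge1$, so $a'>1$ everywhere on $L$. Thus $L$
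is a path, and at each of its nodes it contains the lower and the special edge of $V'$. The
least point of $L$ for $V'$ is therefore not a node. Having two upward directions, it is
the root. Hence $V'$ is not folded and $n'=1$ on $L$. By (\ref{total}), $V$ also contains
just two curves, so $n=1$ on $L$.

At a node $\sigma$ of $L$ we now have $R=\alpha$ for both sets. By (V2) a lower weight at
$\sigma$ is the numerator of $m(\sigma)^2\alpha(\sigma)$, and a special weight is its
denominator. So for both sets the weights at $\sigma$ are pairwise coprime integers. But
$a'=\lambda a$ on both edges of $L$ at $\sigma$. The numerator of $\lambda$ then divides
both these weights $a'$, a contradiction.
\end{proof}

A divisorial orbit $V_i$ is called \emph{loose} if $v_i$ lies on the closed edge of an
arrow or on the closed fold edge. Equivalently, $p_i$ is the node of such an edge. A loose
valuation lies below another valuation of $V$, so deleting the loose orbits does not change
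$\Gamma$. By (\ref{ratio}), $\zeta$ depends on a loose orbit only through the node $p_i$
and the single number $M_{p_i i}$.

\begin{theorem}\label{th2}
Let $V$ and $V'$ be symmetric sets which are not chains. Assume that $\zeta=\zeta'$ and
that $w_j=w_j'$ for $j\in J$. Consider the statement: the same orbits are loose in $V$ and
in $V'$, and the two sets become equivalent when these orbits are deleted.
\begin{itemize}
\item[\rm(a)] If $|J|\ge2$, the statement holds.
\item[\rm(b)] If $|J|=1$, it holds if and only if the edge of the arrow has the same weight
for both sets.
\item[\rm(c)] If $J=\emptyset$, it holds if and only if $\omega=\omega'$.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions in (b) and (c) are necessary, since the numbers involved are invariants of
equivalence and are not changed by deleting loose orbits. Assume that they hold. By
Proposition~\ref{prop1}, $n_j=n'_j$ and $h_j=h'_j$ for $j\in J$. The stretching is trivial:
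in (a) by Proposition~\ref{prop2}, in (b) by assumption, and in (c) because there are no
arrows. In (a) and (b), equation (\ref{scale}) gives $\omega=\omega'$. So it remains to
recover the set from its diagram, the number $\omega$ and the numbers $n_j$, $j\in J$.

These data give $\Phi$. The set is folded if and only if $\omega>1$. In that case, by
(\ref{flow}), the fold edge is attached to the only node at which $\Phi$ is positive on all
the edges of $D$. Multiplying by $\omega$ the reduced weights directed towards this node,
we get the weights $a$. If $\omega=1$, then $a=\bar a$.

The weights show which edges are lower and which are special, and they give $N$ at the
nodes. The root is the node without a lower edge if there is one. Otherwise it lies on the
edge which is upper at none of its nodes. Going upwards, we find all $m_e$ from (V2) and
all $n_e$ from (\ref{flow}). The lower weights give $R$ at the nodes, and the relation
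$d\alpha=n\,dR$ gives $\alpha$.

Next we locate $p_i$. If the seat is a node, $p_i$ is this node. If the seat is an edge $e$
with a node $\sigma$, then (\ref{ratio}) and (\ref{reduced}) give $\ell=d(\sigma,p_i)$. If
$\sigma$ can be chosen so that $e$ is upper at it, then $\log R(p_i)=\log R(\sigma)+\ell$,
which gives $\alpha(p_i)$. Otherwise $e$ contains $o$ and
$\log\alpha(p_i)=|\log R(\sigma)-\ell|$. The sign of $\log R(\sigma)-\ell$ tells on which
side of $o$ the point $p_i$ lies.

We now see which orbits are loose. For the other divisorial orbits $v_i=p_i$. The tree
$T/G$ is the union of the segments $[o,v_i]$ over the orbits which are not loose. So it is
known, together with $\alpha$, $m$ and $n$. This determines $(T,\alpha,m)$ and the marked
orbits: each point over a node $\sigma$ has $n_e/n(\sigma)$ directions over an upper edge
$e$, and the fold edge has two preimages. Finally $b(v_i)$ is given by (V2), and $w_i$ by
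the equality $M_{\sigma i}=w_in_i\,g(\sigma,v_i)$.
\end{proof}

A set of divisorial valuations which is not folded has $\omega=1$ and no loose orbits. So
part (c) contains Theorem~1 of \cite{CDG} for sets other than chains. It also shows what is
lost in the case excluded there.

\begin{theorem}\label{th3}
Two symmetric sets of curve valuations with the same multiplicities $w_1,\ldots,w_r$ and the
same series $\zeta(t_1,\ldots,t_r)$ are equivalent. In particular, let the branches of each
of two reduced plane curve singularities be divided into $r$ orbits of a group of
symmetries of its resolution graph. If their Poincar\'e series agree after identifying the
variables in each orbit, then the curves are topologically equivalent, orbit by orbit.
\end{theorem}

\begin{proof}
If one of the sets is a chain, so is the other. A chain of curves is either a smooth
branch, with $\zeta=(1-t^{w_1})^{-1}$, or a pair of transversal smooth branches, with
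$\zeta=1$. So it is determined by $\zeta$ and $r$.

Otherwise we apply Theorem~\ref{th2}, and there are no loose orbits. For $r\ge2$ we use
(a). For $r=1$ the edge of the arrow is a main edge. Its weight is $1$ for both sets, and
we use (b).
\end{proof}

\section{The order of the group and the lengths of the orbits}\label{sec5}

We return to the multiplicities $w_i=|G|/n_i$ of \cite{CDG}. If only $|G|$ is given, they
are not known, and Theorem~\ref{th3} does not apply.

\begin{proposition}\label{prop3}
Let $G=\Z_2$ act on $\C^2$ by $(x,y)\mapsto(x,-y)$. Let $V_1,V_2,V_3$ and $V_1',V_2',V_3'$
be the orbits of the branches
$$
y=x,\quad y=0,\quad y=x^2\qquad\text{and}\qquad y=0,\quad y=x,\quad y=x+x^3
$$
respectively, with the multiplicities $|G|/n_i$ and $|G|/n'_i$. Then
$$
\zeta=\zeta'=(1-t_1^2t_2^2t_3^2)\,(1-t_1^2t_2^4t_3^4)^2 .
$$
The underlying reduced curves are not topologically equivalent.
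\end{proposition}

\begin{proof}
Each curve consists of five smooth branches with three tangent lines. So in both cases the
root has valence $3$ and $\MM_o=(2,2,2)$. The first graph has one more vertex of valence
different from $2$. Its valence is $4$, its curvette is $y=cx^2$, and
$\MM=(1+1,\,2\cdot2,\,2+2)$. The second graph has two more such vertices. Their valence is
$3$, their curvettes are $y=\pm x+cx^3$, and $\MM=(2\cdot1,\,3+1,\,3+1)$. Formula
(\ref{acampo}) gives the series. Only the second curve has two branches with intersection
number $3$.
\end{proof}

The Milnor numbers of these curves are $22$ and $24$. The step of the proof of
\cite[Theorem~2]{CDG} which fails is the recovery of the lengths of the orbits. Here they
are $(2,1,2)$ and $(1,2,2)$.

The same curves give an example with $r=2$. The group $\Z_{12}$ acts on their graphs with
the orbits $V_1$, $V_2\cup V_3$ and $V_1'$, $V'_2\cup V'_3$. Both series are then equal to
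$(1-t_1^{12}t_2^{12})(1-t_1^{12}t_2^{24})^2$.

The following statement replaces \cite[Theorem~2]{CDG}. It does not assume that the groups
have the same order.

\begin{corollary}\label{cor}
Let $V$ and $V'$ be symmetric sets of curves which are not chains, with $w_i=|G|/n_i$ and
$w'_i=|G'|/n'_i$. Then $\zeta=\zeta'$ if and only if $\omega|G|=\omega'|G'|$ and there is
an isomorphism $D\to D'$ preserving the numbering of the arrows, the function $s$ and the
reduced weights.

If $\zeta=\zeta'$ and $|G|=|G'|$, the sets are equivalent if and only if $n_i=n_i'$ for all
$i$. The last condition always holds for $r=1$.
\end{corollary}

\begin{proof}
Here $h_i=|G|$ and $h_i'=|G'|$. If $\zeta=\zeta'$, the stretching is trivial. For $r\ge2$
this is Proposition~\ref{prop2}, and for $r=1$ the edge of the arrow is a main edge. Then
(\ref{scale}) gives $\omega|G|=\omega'|G'|$.

Conversely, for a set of curves the main edges and the seats are determined by the arrows,
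and the numbers at the seats are given by (\ref{arrow}). So the diagrams are isomorphic and
Theorem~\ref{th1} applies. The last two assertions follow from Theorem~\ref{th3} and from
(\ref{total}).
\end{proof}

For instance, the curves $(y^2-x^3)^7(x^2-y^3)^7=0$ and $(y^2-x^5)^5(x^2-y^5)^5=0$ of
\cite[Section~4]{CDG} have $(\omega,|G|)=(5/2,14)$ and $(7/2,10)$. In both cases
$\omega|G|=35$.

\section{Further examples of equal series}\label{sec6}

Each of the ambiguities left by Theorem~\ref{th2} does occur, and both hypotheses of
Theorem~\ref{th3} are needed. All the multiplicities below are $1$ unless stated otherwise.

\medskip\noindent{\bf Loose orbits.}
Let $v_i$ lie inside an upper edge which ends at an arrow. Move it along this edge so that
$\alpha(v_i)$ increases by a positive integer. Neither $b(v_i)$ nor $n_i$ changes, and by
Lemma~\ref{lem1} neither does $\zeta$. So infinitely many types share one series. The
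example in \cite{FAOM} is a chain of this kind.

\medskip\noindent{\bf One orbit of curves.}
Let $G$ be trivial and let $V_1$ be the curve $y=0$. Let $V_2$ be the divisor with
$\alpha=7/4$ on the segment from $o$ to the cusp $y^2=x^3$. Let $V_2'$ be the divisor with
$\alpha=7/2$ on the segment from $o$ to the curve $y=x^3$. Neither divisor is loose. Both
$V_1\sqcup V_2$ and $V_1\sqcup V_2'$ have the series
$$
\frac{1-t_1^3t_2^6}{(1-t_1t_2^2)(1-t_1^3t_2^7)}\,.
$$
The edge of the arrow has weight $2$ in the first set and weight $1$ in the second. Thus
mixed sets have a second source of coincidences even without symmetries.

\medskip\noindent{\bf No curves.}
Let $V$ consist of the four divisors with $\alpha=3/2$ in four different directions at $o$.
Let $V'$ consist of the four divisors with $\alpha=4$ on the segments from $o$ to the
curves $y=\pm x^3$ and $x=\pm y^3$. The group $\Z_4$ acts on both graphs, transitively on
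the valuations, and
$$
\zeta=\zeta'=(1-t^8)^2(1-t^9)^{-4}.
$$
Here $\omega=1$ and $\omega'=2$. So the series does not show whether a set is folded, even
when the group is known.

\medskip\noindent{\bf The hypotheses of Theorem~\ref{th3}.}
For the trivial group, the curves $y(y^2-x^3)=0$ and $y(y-x^3)^2=0$ have the multiplicities
$(1,1)$ and $(1,2)$. Both have the series $(1-t_1^3t_2^6)/(1-t_1t_2^2)$, and their diagrams
differ by a non-trivial stretching. So the multiplicities must be known.

The symmetry must be required of both curves. The four branches of $(y^2-x^8)(x^2-y^8)=0$
form one orbit, while those of $x(y^3-x^9)=0$ do not. For both curves
$P(t,t,t,t)=(1-t^{10})^2$.

\end{document}
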